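\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\ainf}{A_{\mathrm{inf}}}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OC}{\mathcal{O}_C}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

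\begin{document}

\title{Sharp Bott exponents in $K(1)$-local $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt--Clausen--Mathew showed that $K(1)$-local $K$-theory does not distinguish a ring $A$ from $A[1/p]$. We prove two sharp forms of this theorem which hold before localization. The first determines, for all $p$, $m$ and $n\geq 2$, exactly which Bott elements vanish in the mod $p^m$ $K$-theory of $\Z/p^n$; the case $m=1$ was known. It implies that the $p$-adic $K$-theory of $\Z/p^n$ is not finitely built from Eilenberg--MacLane spectra. The second shows, for odd $p$, that the optimal power of $v_1$ which clears a denominator $p^n$ from an idempotent matrix in mod $p$ $K$-theory has exponent $(p^{2n}-1)/(2p-2)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and let $\cC$ be a small, idempotent-complete, $\Z$-linear stable $\infty$-category, such as $\perf(A)$ for a ring $A$. By a theorem of Bhatt--Clausen--Mathew \cite[Th.~1.1, Th.~2.16]{BCM}, the map $K(\cC)\to K(\cC[1/p])$ is a $K(1)$-local equivalence; see \cite{LMMT} for the extension to ring spectra and higher heights. This note determines how many Bott elements are needed to make the fiber vanish.

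The fiber has a natural exhaustive filtration \cite[Prop.~2.15]{BCM},
\begin{equation}\label{filtration}
\mathrm{fib}\big(K(\cC)\to K(\cC[1/p])\big)\simeq\varinjlim_n K^{(n)}(\cC),
\qquad K^{(n)}(\cC)=K(\md_{\Z/p^n}(\cC)).
\end{equation}
Let $C$ be the completed algebraic closure of $\Q_p$, and let $k,m\geq1$. We call $b\in K_{2k}(\Z;\Z/p^m)$ a \emph{Bott element of weight $k$} if its image generates $K_{2k}(C;\Z/p^m)\cong\Z/p^m$. The main examples are the classes $v_1^j\in\pi_{2k}(\Sph/p^m)$ of Adams \cite{Adams}, with $k=j(p-1)$; for odd $p$ these exist whenever $p^{m-1}$ divides $j$. We say that $b$ \emph{annihilates} a $K(\Z)$-module $E$ if the map $b\colon\Sigma^{2k}E\to E/p^m$ is null. Finally, write $\val$ for the $p$-adic valuation, and put
\begin{equation}\label{Nnm}
N(n,m)=p^{n-1}-1+p^{n-2}(p-1)\Big(m+\max\{M-\val(M!) : M\geq 0,\ \val(M!)<m\}\Big).
\end{equation}

\begin{theorem}\label{main}
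Let $p$ be any prime, let $n\geq2$, and let $b\in K_{2k}(\Z;\Z/p^m)$ be a Bott element. The following are equivalent.
\begin{enumerate}
\item $k\geq N(n,m)$.
\item $b$ maps to zero in $K_{2k}(\Z/p^n;\Z/p^m)$.
\item $b$ annihilates $K^{(n)}(\cC)$ for every $\cC$.
\item For every ring $A$, multiplication by $b$ kills the image of $\pi_0K^{(n)}(A)$ in the fiber of $K(A)\to K(A[1/p])$.
\end{enumerate}
\end{theorem}

A spectrum annihilated by $v_1^j$ is $K(1)$-acyclic, so \eqref{filtration} gives back \cite[Th.~1.1]{BCM}.

\begin{example}[Small and large $m$]
For $m\leq p$ the maximum in \eqref{Nnm} is attained at $M=pm-1$, and
\[N(n,m)=p^n-1+(m-1)(p^n-p^{n-1}).\]
This formula does not persist: as $m\to\infty$, the ratio $N(n,m)/m$ tends to $p^{n-2}(p-1)^2$.
\end{example}

The case $m=1$ is known. Antieau--Krause--Nikolaus \cite[Th.~1.8]{AKN} showed that $v_1$ has nilpotence order $(p^n-1)/(p-1)$ in the mod $p$ syntomic cohomology of $\Z/p^n$. The even vanishing theorem of Krause--Senger \cite{KS}, which builds on Hahn--Levy--Senger \cite{HLS} and which we use below, transfers this to $K$-theory. For general $m$, these results place the threshold between $p^n-1$ and $m(p^n-1)$. Our argument also gives the exact nilpotence order of $v_1$ in the mod $p$ syntomic cohomology of any proper quotient of a $p$-adic number ring (Corollary~\ref{ramified}), where \cite{AKN} gives in general an upper bound.

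Like \cite{BCM}, we compute over $\OC$ and then descend. The new input is a presentation of $\TC^-_*(\OC/a)$ by an infinite bidiagonal matrix. It turns the vanishing of a Bott element into a divisibility property of $q$-factorials in $\ainf$, which we decide using Newton polygons. Knowing the threshold for all $m$ has the following integral consequences.

\begin{corollary}\label{integral}
Let $n\geq2$.
\begin{enumerate}
\item For $p$ odd, an element of order $p^m$ in the image of $J$ in $\pi_{2k-1}\Sph$ maps to zero in $K_{2k-1}(\Z/p^n)$ if and only if $k\geq N(n,m)$. The $p$-primary part of the image of $\bigoplus_{i>0}\pi_i\Sph$ in $K_*(\Z/p^n)$ is finite.
\item For every $p$, the spectrum $K(\Z/p^n;\Z_p)$ does not lie in the thick subcategory of spectra generated by the $H\Z$-modules.
\end{enumerate}
\end{corollary}

In particular, $K(\Z/p^n;\Z_p)$ cannot be built in finitely many steps from modules over $K(\mathbb{F}_p;\Z_p)\simeq H\Z_p$, although it is $K(1)$-acyclic.

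Our second result concerns the explicit problem of extending a projective module from $A[1/p]$ to $A$. Here the exponent grows like $p^{2n}$ rather than $p^n$. We know of no earlier explicit bound, even for $m=1$.

\begin{theorem}\label{idem}
Let $p$ be odd, let $n\geq1$, and let $b=v_1^j\in\pi_{2k}(\Sph/p^m)$. The following are equivalent.
\begin{enumerate}
\item For every $p$-torsion-free associative ring $A$ and every idempotent $e\in M_r(A[1/p])$ with $p^ne\in M_r(A)$, the class $b\cdot[e]\in K_{2k}(A[1/p];\Z/p^m)$ lifts to $K_{2k}(A;\Z/p^m)$.
\item For every $\cC$ and every object $Y\in\cC$ with $p^n\cdot\mathrm{id}_Y\simeq0$, we have $b\cdot[Y]=0$ in $K_{2k}(\cC;\Z/p^m)$.
\end{enumerate}
They hold if $2k\geq N(2n,2m-1)$. This inequality is also necessary when $2m-1\leq p$, and for infinitely many further values of $m$. In particular, for $m=1$ they hold if and only if
\[j\geq\frac{p^{2n}-1}{2(p-1)}.\]
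\end{theorem}

For the remaining values of $m$ we obtain a necessary and sufficient condition, but no closed formula; see Remark~\ref{limits}. As an application, we bound the failure of $K_*(\Z_p[G];\Z/p)\to K_*(\Q_p[G];\Z/p)$ to be an isomorphism in terms of the order of the finite group $G$ (Corollary~\ref{groups}).

\section{Proof of Theorem \ref{main}}

\subsection{Witt vector calculations}

We normalize $\val$ on $C$ by $\val(p)=1$, and put $\val(y)=\val(y^\sharp)$ for $y\in C^\flat$. Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\OC^\flat$ be a system of primitive roots of unity. In $\ainf=W(\OC^\flat)$, set
\[\mu=[\epsilon]-1,\qquad\xi=\mu/\varphi^{-1}(\mu),\qquad\xi_j=\varphi^j(\xi)\quad(j\in\Z),\qquad z=[p^\flat].\]
Thus $\varphi(\mu)=\xi_1\mu$. Since $\xi$ and $z-p$ both generate the kernel of $\theta\colon\ainf\to\OC$, the element $\xi_j$ is a unit multiple of $z^{p^j}-p$. For $r\geq0$ we put
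\[P_r=\prod_{j\geq1}\xi_j^{\lfloor r/p^j\rfloor}.\]
Up to a unit, this is the $q$-factorial $[r]_q!$ for $q=[\epsilon]$.

\begin{definition}\label{defN}
Write a real number $\nu>0$ as $\nu=h+\alpha$, with $h\geq0$ an integer and $0<\alpha\leq1$. Let $\tau(\alpha,m)$ be the maximum of
\[\alpha(M+1)+m-1-\val(M!)\]
over the integers $M\geq0$ with $\val(M!)<m$, and call $M$ \emph{optimal} if it attains the maximum. We put
\[N(\nu,m)=p^h-1+p^{h-1}(p-1)\,\tau(\alpha,m).\]
When $\nu=n$ is an integer, this is \eqref{Nnm}.
\end{definition}

The goal of this subsection is the following.

\begin{proposition}\label{numerics}
Let $x\in\ainf$ be the Teichm\"uller lift of an element of valuation $\nu=h+\alpha$. If $k\geq N(\nu,m)$, then
\begin{equation}\label{star}
\mu^kP_r\in(p^m,x^{r+1})\quad\text{for all }r\geq0.
\end{equation}
The converse holds if $m=1$. It also holds if $h\geq1$ and either $\alpha\geq1/(p-1)$ or $m\leq p$. In particular, it holds for all $m$ when $\nu$ is an integer $\geq2$.
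\end{proposition}

For $f=\sum_{i\geq0}[f_i]p^i\in\ainf$ and $\rho>0$, let $\val_\rho(f)=\min_i(\val(f_i)+i\rho)$. This Gauss valuation is multiplicative \cite[Sec.~1.4]{FF}, and $\val_\rho(\xi_j)=\min(p^j,\rho)$. The element $\mu$ is divisible by $\xi_0\xi_{-1}\cdots\xi_{-j}$ for every $j$, and its reduction $\epsilon-1$ has valuation $p/(p-1)$. Hence $\val_1(\mu)=p/(p-1)$, and therefore
\begin{equation}\label{valmu}
\val_\rho(\mu)=\frac{p}{p-1}\quad(\rho\geq1),\qquad
\val_\rho(\mu-[\epsilon-1])>\frac{p}{p-1}\quad(\rho>1).
\end{equation}

\begin{lemma}\label{gauss}
Let $f=\mu^k\prod_{j\geq1}\xi_j^{e_j}$ be a finite product, and let $y\in\OC^\flat$ be nonzero.
\begin{enumerate}
\item If $\val(y)\leq\val_\rho(f)-(m-1)\rho$, then $f\in(p^m,[y])$.
\item Suppose that $\rho=p^h$ with $h\geq1$, and that $t=m-1-\sum_{j>h}e_j$ satisfies $0\leq t\leq e_h$ and $p\nmid\binom{e_h}{t}$. Then the converse of (1) holds.
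\end{enumerate}
\end{lemma}

\begin{proof}
An element $g=\sum[g_i]p^i$ lies in $(p^m,[y])$ exactly when $\val(g_i)\geq\val(y)$ for all $i<m$. This gives (1).

For (2), put $\ell=\val_\rho(f)-(m-1)\rho$. Let $J$ be the ideal generated by $p^m$ and all $[y']$ with $\val(y')>\ell$. We must show that $f\notin J$. By the first paragraph, $J$ contains every $g$ with $\val_\rho(g)>\val_\rho(f)$. Working up to a unit and modulo $J$, we may therefore replace $\mu$ by $[\epsilon-1]$, using \eqref{valmu}, and $\xi_j$ by $z^{p^j}$ for $j<h$ and by $p$ for $j>h$. This replaces $f$ by an element
\[[y_0]\,p^{m-1-t}(z^\rho-p)^{e_h}=\sum_i(-1)^i\binom{e_h}{i}[y_0]\,z^{\rho(e_h-i)}\,p^{m-1-t+i},\]
in which the Teichm\"uller factor of the $i$th term has valuation $\ell+(t-i)\rho$. The terms with $i\neq t$ lie in $J$. The term with $i=t$ is a unit multiple of $[y_1]p^{m-1}$ with $\val(y_1)=\ell$, so it does not.
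\end{proof}

\begin{lemma}\label{estimate}
Put $G_\rho(r)=(r+1)\nu+(m-1)\rho-\val_\rho(P_r)$. For each $r\geq0$ there is a $\rho\in\{p^h,p^{h+1}\}$ such that
\[G_\rho(r)\leq\frac{p}{p-1}N(\nu,m).\]
Equality holds when $\rho=p^h$ and $r+1=(M+1)p^h$ with $M$ optimal.
\end{lemma}

\begin{proof}
Write $D=\sum_{j=1}^hp^j$, so that the right side equals $D+p^h\tau(\alpha,m)$. Let $M=\lfloor r/p^h\rfloor$. For either value of $\rho$, Legendre's formula gives
\[\val_\rho(P_r)=\sum_{j=1}^hp^j\lfloor r/p^j\rfloor+\rho\val(M!).\]
Since $r+1\leq p^j(\lfloor r/p^j\rfloor+1)$ for $0\leq j\leq h$, we get
\begin{equation}\label{Gbound}
G_\rho(r)\leq D+p^h\alpha(M+1)+\rho\,(m-1-\val(M!)),
\end{equation}
with equality if $r+1=(M+1)p^h$. Taking $\rho=p^h$ settles the case $\val(M!)<m$, as well as the last assertion.

Otherwise, let $M_0<M$ be the largest integer with $\val(M_0!)<m$. Then $p$ divides $M_0+1$, so
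\[\val(M!)-(m-1)\geq1+\lfloor(M-M_0-1)/p\rfloor\geq(M-M_0)/p.\]
With $\rho=p^{h+1}$, the right side of \eqref{Gbound} is now at most $D+p^h\alpha(M_0+1)\leq D+p^h\tau(\alpha,m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{numerics}]
For $f=\mu^kP_r$, $[y]=x^{r+1}$ and $\rho\geq1$, the inequality of Lemma~\ref{gauss}(1) reads $G_\rho(r)\leq kp/(p-1)$. Thus Lemma~\ref{estimate} gives sufficiency.

For the converse, choose an optimal $M$ and let $r+1=(M+1)p^h$. It is enough to deduce $G_{p^h}(r)\leq kp/(p-1)$ from \eqref{star}. If $m=1$, then $M=p-1$, and $P_r$ involves only the $\xi_j$ with $j\leq h$. The inequality then follows by taking valuations in $\ainf/p=\OC^\flat$.

In the other cases we apply Lemma~\ref{gauss}(2), with $e_h=M$ and $t=m-1-\val(M!)$. Let $s=\val(M+1)$. The last $s$ digits of $M$ in base $p$ equal $p-1$, so by Lucas' theorem it suffices to show that $t<p^s$. Now
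\[\val((M+p^s)!)-\val(M!)=\val((p^s)!)=\frac{p^s-1}{p-1}.\]
If $t\geq(p^s-1)/(p-1)$, then $M+p^s$ is allowed in Definition~\ref{defN}, and its value exceeds that of $M$ by $\alpha p^s-(p^s-1)/(p-1)$. This number is positive if $\alpha\geq1/(p-1)$, so in that case $t<p^s$. It is also positive if $s=0$. Thus we always have $s\geq1$, and so $t<p^s$ when $m\leq p$.
\end{proof}

\subsection{The vanishing criterion for $\OC/a$}

Hochschild-type invariants of discrete rings are implicitly $p$-completed unless we say otherwise, and $\T$ denotes the circle group. We abbreviate ``quasiregular semiperfectoid'' \cite[Sec.~4]{BMS2} to qrsp. Recall that $K(\OC;\Z_p)\simeq K(C;\Z_p)\simeq ku_{\hat p}$, and let $\beta$ be a generator of $\pi_2$.

We use the following standard calculations \cite{Hes06}, \cite[Sec.~6]{BMS2}, \cite[Th.~1.3.6]{HN}; for \eqref{tate}, see also \cite{Sulyma}. We have
\[\TC^-_*(\OC)=\ainf[u,v]/(uv-\xi),\qquad\TP_*(\OC)=\ainf[\sigma^{\pm1}],\]
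with $|\sigma|=2$, and the canonical map sends $u$ to $\xi\sigma$ and $v$ to $\sigma^{-1}$. The trace sends $\beta$ to a unit multiple of $\mu\sigma$. For the cyclic subgroup $C_w\subset\T$ of order $w$,
\begin{equation}\label{tate}
\pi_*\THH(\OC)^{tC_w}=\TP_*(\OC)/(\xi_1\xi_2\cdots\xi_{\val(w)}).
\end{equation}

Suppose that $Z$ is a spectrum with $\T$-action whose underlying spectrum is $S^{2d}$. The homotopy fixed point spectral sequence of $\THH(\OC)\otimes Z$ is concentrated in even degrees. The generator therefore survives, and gives an equivalence of $\T$-equivariant $\THH(\OC)$-modules
\begin{equation}\label{thom}
\THH(\OC)\otimes Z\simeq\Sigma^{2d}\THH(\OC).
\end{equation}

\begin{lemma}\label{regular}
Let $R$ be a $p$-torsion-free qrsp $\OC$-algebra. Then $\TC^-_*(R;\Z/p^m)$ and $\TP_*(R;\Z/p^m)$ are concentrated in even degrees, and the first injects into the second. Every element of $\ainf$ which is nonzero modulo $p$ acts injectively on both.
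\end{lemma}

\begin{proof}
We reduce to $m=1$. The groups $\THH_*(R)$ and $\HH_*(R/\OC)$ are even and $p$-torsion-free \cite[Sec.~5, Th.~7.1]{BMS2}, so their homotopy fixed point and Tate spectral sequences degenerate modulo $p$. This proves the first assertion. It also shows that $\TP(R)/(p,\xi)\simeq\mathrm{HP}(R/\OC)/p$ is even, so $\xi$ acts injectively on $\TP_*(R;\Z/p)$. Finally, each nonzero element of $\OC^\flat$ divides a power of $\xi$.
\end{proof}

\begin{construction}\label{cons}
Fix a nonzero nonunit $a\in\OC$ with a compatible system $a^\flat$ of $p$-power roots, and let $x=[a^\flat]$. These determine a map $\Sph[X]\to\Sph[X^{1/p^\infty}]\to\OC$ with $X\mapsto a$. For an $\OC$-algebra $R$, the map $\THH(R)\to\THH(R/\Sph[X^{1/p^\infty}])$ is a $p$-adic equivalence \cite[Prop.~11.7]{BMS2}. Thus $\THH(R)$ is a $\T$-equivariant $\Sph[X]$-algebra. The image of $X$ in $\TC^-_0(\OC)=\ainf$ has compatible $p$-power roots lifting those of $a$, so it equals $x$.

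We grade $\Sph[X]$ by giving $X$ weight one. A nonnegatively graded $\Sph[X]$-module $F$ with $\T$-action is a sequence $F_0\to F_1\to\cdots$ of spectra with $\T$-action. We put
\[F(R)=(\THH(R)\otimes_{\Sph[X]}F)_{\hat p}.\]
If $F=\THH(B/\Sph[X])$ for a graded $\Sph[X]$-algebra $B$, then the K\"unneth formula over $\Sph[X^{1/p^\infty}]$ gives $F(R)\simeq\THH(R\otimes_{\Sph[X]}B)$.
\end{construction}

\begin{proposition}\label{bidiagonal}
Suppose that $F_0=\Sph$ with the trivial action, and that the underlying spectrum of $F_w$ is $S^{2d(w)}$, where $d(w)\to\infty$.
\begin{enumerate}
\item For every $p$-torsion-free qrsp $\OC$-algebra $R$, the spectra $F(R)^{h\T}/p^m$ and $F(R)^{t\T}/p^m$ have homotopy in even degrees only.
\item Suppose that $\pi_0(\THH(\OC)\otimes F_w/F_{w-1})^{t\T}\cong\ainf/(c_w)$ for $w\geq1$, where
\begin{equation}\label{cprod}
c_1c_2\cdots c_r=\prod_{j\geq1}\xi_j^{d(\lfloor r/p^j\rfloor)}\quad\text{for all }r\geq0.
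\end{equation}
Then $\beta^k$ maps to zero in $\pi_{2k}(F(\OC)^{h\T}/p^m)$, under the map induced by $F_0\to F$, if and only if $\mu^kc_1\cdots c_r\in(p^m,x^{r+1})$ for all $r\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $d(w)\to\infty$, the sum of the spectra $\THH(R)\otimes F_w$ agrees with their product. We thus have a $\T$-equivariant cofiber sequence
\[\prod_{w\geq0}\THH(R)\otimes F_w\xrightarrow{\ x-X\ }\prod_{w\geq0}\THH(R)\otimes F_w\longrightarrow F(R).\]
For the same reason, homotopy orbits commute with these products, and hence so does the Tate construction. By \eqref{thom} and Lemma~\ref{regular}, the homotopy fixed points and the Tate construction of each factor are even modulo $p^m$. On these groups $x-X$ is triangular with diagonal entries $x$, so it is injective. This proves (1).

Now let $R=\OC$. By \eqref{thom}, the group $\pi_{2k}(\THH(\OC)\otimes F_w)^{t\T}$ is free over $\ainf$ on one generator $\gamma_w$, with $\gamma_0=\sigma^k$. The homotopy fixed points give the submodule generated by $\xi^{\max(k-d(w),0)}\gamma_w$. The cokernel of $X\colon\ainf\gamma_{w-1}\to\ainf\gamma_w$ is $\ainf/(c_w)$, so after rescaling the $\gamma_w$ by units we have $X\gamma_{w-1}=c_w\gamma_w$. Hence $\beta^k$ vanishes exactly when the equations
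\[xg_0=\mu^k,\qquad xg_r=c_rg_{r-1}\quad(r\geq1)\]
have a solution with $g_r\in\xi^{\max(k-d(r),0)}W_m(\OC^\flat)$ for all $r$. Their unique solution in $W_m(C^\flat)$ is
\[g_r=\mu^kc_1\cdots c_r/x^{r+1}.\]
It remains to check that if all the $g_r$ lie in $W_m(\OC^\flat)$, then they are divisible by the required powers of $\xi$. This follows from the identity
\[\varphi\big(\xi^{d(r)-k}g_r\big)=\mu^k\,\xi_1^{d(r)}\varphi(c_1\cdots c_r)/x^{p(r+1)}=g_{pr+p-1},\]
which is a consequence of \eqref{cprod}.
\end{proof}

To compute the $c_w$, we recall the cyclic bar construction of a trivial square-zero extension \cite{Hes94}, \cite[Sec.~4.5]{Raskin}. If $Z$ is a spectrum placed in weight one, then for $w\geq1$ the weight $w$ part of $\THH(\Sph\oplus Z)$ is
\begin{equation}\label{sqzero}
\Sigma^{-1}\T_+\otimes_{C_w}(\Sigma Z)^{\otimes w}.
\end{equation}
This applies to every graded $E_1$-ring which is $\Sph$ in weight zero and vanishes outside weights zero and one, since its augmentation ideal admits no nontrivial operations. Moreover, for a real representation $V$ of $C_w$, the Wirthm\"uller equivalence gives
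\begin{equation}\label{wirth}
\big(\THH(\OC)\otimes\Sigma^{-1}\T_+\otimes_{C_w}S^V\big)^{t\T}\simeq(\THH(\OC)\otimes S^V)^{tC_w}.
\end{equation}
If $V$ admits a complex structure, then it extends to a representation of $\T$. In that case \eqref{thom} and \eqref{tate} show that $\pi_0$ of \eqref{wirth} is $\ainf/(\xi_1\cdots\xi_{\val(w)})$.

\begin{theorem}\label{criterion}
The class $\beta^k$ vanishes in $\TC_{2k}(\OC/a;\Z/p^m)$ if and only if \eqref{star} holds for $x=[a^\flat]$. Moreover, $\TC^-_*(R/a)$ and $\TP_*(R/a)$ are even and $p$-torsion-free for every $p$-torsion-free qrsp $\OC$-algebra $R$.
\end{theorem}

\begin{proof}
Take $F=\THH(\Sph/\Sph[X])$, where $X$ acts by zero on $\Sph$, so that $F(R)=\THH(R/a)$. The integral homology of $F$ is the uncompleted Hochschild homology $\HH_*(\Z/\Z[X])$. This is a divided power algebra on a class of degree two and weight one. As $F_w$ is connective, we get $F_w\simeq S^{2w}$.

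Next, $F_w/F_{w-1}$ is the weight $w$ part of $\THH(\Sph\otimes_{\Sph[X]}\Sph)$, and $\Sph\otimes_{\Sph[X]}\Sph=\Sph\oplus S^1$ with $S^1$ in weight one. By \eqref{sqzero}, we may apply \eqref{wirth} with $V=\mathbb{C}[C_w]$. So $c_w=\xi_1\cdots\xi_{\val(w)}$ and $c_1\cdots c_r=P_r$, and Proposition~\ref{bidiagonal} applies with $d(w)=w$. Its first part gives the last assertion of the theorem. In particular $\TP_{2k+1}(\OC/a;\Z/p^m)=0$. By the fiber sequence $\TC\to\TC^-\to\TP$ of \cite{NS}, the group $\TC_{2k}(\OC/a;\Z/p^m)$ therefore injects into $\TC^-_{2k}(\OC/a;\Z/p^m)$, and the second part concludes the proof.
\end{proof}

The same fiber sequence shows that $\TC_{2k}(\OC/a)$ is $p$-torsion-free.

\begin{remark}
The use of spheres with $\T$-action goes back to the work of Hesselholt--Madsen on truncated polynomial algebras \cite{HMpoly}, extended to perfectoid bases in \cite{Riggenbach}. The $q$-factorials which appear here are those in the description of prismatic envelopes in \cite[Sec.~12]{Prisms}; compare \cite{Sulyma}.
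\end{remark}

\subsection{Descent to $\Z/p^n$}

We write $\Z/p^m(k)(-)$ for the mod $p^m$ syntomic complexes of \cite{BMS2}. They are quasisyntomic sheaves, and their shifts by $2k$ are the graded pieces of the motivic filtration on $\TC/p^m$. We abbreviate $H^0(\Z/p^m(k)(-))$ to $H^0(-,k)$. Let $L\subset C$ be a finite extension of $\Q_p$, and let $a\in\OL$ be a nonzero nonunit.

\begin{proposition}\label{descent}
For $k\geq1$, the map $H^0(\OL/a,k)\to H^0(\OC/a,k)=\TC_{2k}(\OC/a;\Z/p^m)$ is injective. Furthermore, there is an exact sequence
\[0\to K_{2k}(\OL/a)/p^m\to K_{2k}(\OL/a;\Z/p^m)\to\TC_{2k}(\OC/a;\Z/p^m).\]
\end{proposition}

\begin{proof}
The map $\OL/a\to\OC/a$ is a quasisyntomic cover. The terms of its \v{C}ech nerve are the qrsp rings $R/a$, where $R$ is a completed tensor power of $\OC$ over $\OL$. Each such $R$ is qrsp and $p$-torsion-free. By Theorem~\ref{criterion}, $\Z/p^m(k)(R/a)$ is the complex
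\[\TC^-_{2k}(R/a)/p^m\to\TP_{2k}(R/a)/p^m\]
in cohomological degrees $0$ and $1$. Totalizing gives the first assertion.

By \cite[Sec.~2.1--2.2]{AKN}, we have $K_i(\OL/a;\Z_p)=\TC_i(\OL/a)$ for $i\geq0$, and $\Z_p(i)(\OL/a)$ has cohomology only in degrees $1$ and $2$ for $i\geq1$. So the edge map $K_{2k}(\OL/a;\Z/p^m)\to H^0(\OL/a,k)$ has kernel
\[H^2(\Z_p(k+1)(\OL/a))/p^m=K_{2k}(\OL/a)/p^m.\]
The second assertion now follows from the first.
\end{proof}

\begin{proposition}\label{Zpn}
Let $n\geq2$, and let $b$ be a Bott element of weight $k$. Then $b$ vanishes in $K_{2k}(\Z/p^n;\Z/p^m)$ if and only if its Bockstein vanishes in $K_{2k-1}(\Z/p^n)$, and this happens if and only if $k\geq N(n,m)$.
\end{proposition}

\begin{proof}
Over $\OC$, the class $b$ is a unit multiple of $\beta^k$. By Proposition~\ref{descent}, its Bockstein vanishes exactly when $\beta^k=0$ in $\TC_{2k}(\OC/p^n;\Z/p^m)$. By Theorem~\ref{criterion} and Proposition~\ref{numerics}, this is equivalent to $k\geq N(n,m)$. In that case $k\geq N(n,1)=p^n-1$. Krause--Senger \cite{KS} prove that $K_{2k}(\Z/p^n)=0$ for $k>(p-1)p^{n-2}$, so $b$ itself vanishes.
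\end{proof}

\subsection{The result for $\Z$-linear $\infty$-categories}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{Zpn} gives the equivalence of (1) and (2). The $\infty$-category $\md_{\Z/p^n}(\cC)$ is $\Z/p^n$-linear, so $K^{(n)}(\cC)$ is a $K(\Z/p^n)$-module. Thus (2) implies (3), which clearly implies (4). Finally, take $A=\Z/p^n$ in (4). The fiber is then $K(\Z/p^n)$. Its unit comes from $\pi_0K^{(n)}(A)$, because the object $A\in\perf(A)$ has a $\Z/p^n$-module structure. So (4) implies (2).
\end{proof}

\subsection{Complements}

\begin{proof}[Proof of Corollary \ref{integral}]
(1) For $p$ odd, the complex $e$-invariant is injective on the $p$-primary image of $J$. An element of order $p^m$ in this image is therefore the Bockstein of a Bott element, and Proposition~\ref{Zpn} applies. In degree $2k-1$ we have $m\leq\val(k)+1$, while $N(n,m)$ grows linearly in $m$. So the $p$-primary image of $J$ maps to zero in all large degrees. The cokernel of $J$ already maps to zero in $K_*(\Z)$, by a theorem of Mitchell \cite{Mitchell}.

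(2) We work $p$-locally, and suppose the contrary. The thick subcategory in question is a tensor ideal, so it contains the $K(\Z/p^n;\Z_p)$-module $E=\TC(\OC/p^n)$. Let $I$ be the fiber of $\Sph\to H\Z$. The spectra $E'$ for which $I^{\otimes s}\otimes E'\to E'$ is null for some $s\geq1$ form a thick subcategory containing the $H\Z$-modules. Hence, for some $s$, the map $E\to E\otimes\Sph/I^{\otimes s}$ has a retraction.

The fiber of $\Sph/I^{\otimes s}\to H\Z$ has a filtration with graded pieces $H\Z\otimes I^{\otimes i}$ for $1\leq i<s$. The $p$-local integral homology of $H\Z$ is killed by $p$ in positive degrees \cite{Kochman}, so these graded pieces are sums of shifts of $H\mathbb{F}_p$. It follows that multiplication by $p^{s-1}$ on $\Sph/I^{\otimes s}$ factors through $H\Z$. Thus multiplication by $p^{s-1}$ on $E$ factors through the Hurewicz map $E\to H\Z\otimes E$.

Now $E$ is a $ku_{\hat p}$-algebra, and the Hurewicz image of $\beta^{p-1}$ in the homology of $ku_{\hat p}$ is divisible by $p$. So $p^{s-1}\beta^{(p-1)i}$ is divisible by $p^i$ in $\pi_*E$ for every $i$. As the even homotopy groups of $E$ are $p$-torsion-free, $\beta^{(p-1)(m+s-1)}$ is divisible by $p^m$. By Theorem~\ref{criterion} and Proposition~\ref{numerics}, we get $N(n,m)\leq(p-1)(m+s-1)$ for all $m$. This contradicts \eqref{Nnm}, because $n\geq2$ and $M-\val(M!)$ is unbounded.
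\end{proof}

We also record the ramified case. In the notation below, \cite{AKN} gives the upper bound $(p^{h+1}-1)/(p-1)$, and proves it sharp when $\alpha=1$.

\begin{corollary}\label{ramified}
Let $a\in\OL$ have valuation $h+\alpha$, with $h\geq0$ an integer and $0<\alpha\leq1$. The nilpotence order of $v_1$ in the mod $p$ syntomic cohomology of $\OL/a$ is exactly
\[\frac{p^h-1}{p-1}+\lceil\alpha p^h\rceil.\]
\end{corollary}

\begin{proof}
The class $v_1\in H^0(\Z_p,p-1)$ maps to a unit multiple of $\beta^{p-1}$ over $\OC$. Combine Proposition~\ref{descent}, Theorem~\ref{criterion} and Proposition~\ref{numerics}, noting that $N(h+\alpha,1)=p^h-1+\alpha p^h(p-1)$.
\end{proof}

\section{Clearing denominators of idempotents}

In this section $p$ is odd. We apply Construction~\ref{cons} with $a=p^n$, so that $x$ is the Teichm\"uller lift of an element of valuation $n$. For a $p$-torsion-free commutative ring $R$, put
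\[\Lambda_R=R\times_{R/p^n}R=R[U]/(U^2-p^nU),\qquad U=(p^n,0).\]
The ring $\Lambda_{\Z}$ carries the universal idempotent $U/p^n$ with denominator $p^n$. The role of $P_r$ is now played by
\[Q_r=\prod_{j\geq1}\xi_j^{\lceil\lfloor r/p^j\rfloor/2\rceil},\]
and that of \eqref{star} by the condition
\begin{equation}\label{starstar}
\mu^kQ_r\in(p^m,x^{r+1})\quad\text{for all }r\geq0.
\end{equation}

\begin{proposition}\label{numerics2}
Condition \eqref{starstar} holds if $2k\geq N(2n,2m-1)$. The converse holds whenever $2m-2=\val((cp^s-1)!)$ for some $s\geq1$ and some odd $c$ with $1\leq c\leq p$. This covers infinitely many $m$, including all $m$ with $2m-1\leq p$.
\end{proposition}

\begin{proof}
Let $G_\rho(r)$ be as in Lemma~\ref{estimate}, for the parameters $2n$ and $2m-1$; thus $h=2n-1$ and $\alpha=1$. Since $P_r$ divides $Q_r^2$, we have
\begin{equation}\label{half}
(r+1)n+(m-1)\rho-\val_\rho(Q_r)\leq\tfrac12G_\rho(r).
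\end{equation}
Sufficiency follows from Lemma~\ref{estimate} and Lemma~\ref{gauss}(1).

Let $M=cp^s-1$. All its digits in base $p$ are even, so $\val(M!)$ is even; for $s=1$ it equals $c-1$. This gives the last assertion. Suppose now that $\val(M!)=2m-2$. Then $M$ is the largest integer allowed in the definition of $\tau(1,2m-1)$, and no smaller integer has a larger digit sum. Legendre's formula shows that $M$ is optimal. Put $r+1=(M+1)p^h$. All the numbers $\lfloor r/p^j\rfloor$ are even, so $Q_r^2=P_r$ and \eqref{half} is an equality. Lemma~\ref{gauss}(2) applies to $\mu^kQ_r$ with $t=0$, and the equality case of Lemma~\ref{estimate} yields $2k\geq N(2n,2m-1)$.
\end{proof}

\begin{proposition}\label{criterion2}
The class $(\beta^k,0)\in\TC_{2k}(\OC\times\OC;\Z/p^m)$ lifts to $\TC_{2k}(\Lambda_{\OC};\Z/p^m)$ if and only if \eqref{starstar} holds. Moreover, for every $p$-torsion-free qrsp $\OC$-algebra $R$, the map
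\[\TC^-_{2k}(\Lambda_R;\Z/p^m)\to\TC^-_{2k}(R\times R;\Z/p^m)\]
is injective.
\end{proposition}

\begin{proof}
Let $B=\Sph[X]\times_{\Sph}\Sph[X]$, and let $F$ be the cofiber of $\THH(B/\Sph[X])\to\Sph[X]\times\Sph[X]$. Then $F(R)$ is the cofiber of $\THH(\Lambda_R)\to\THH(R\times R)$. The inclusion of the first factor identifies $F_0$ with $\Sph$.

We first compute the integral homology of $F$. We have $\Z\otimes B=\Z[X,U]/(U^2-XU)$, with $U$ of weight one. The uncompleted Hochschild homology of this ring over $\Z[X]$ is computed by the usual periodic complex for a monic polynomial. That complex has one free generator in each degree $i\geq0$, of weight $i$, and its differentials are alternately $0$ and the nonzerodivisor $2U-X$. Thus $\HH_{2i}=0$ for $i\geq1$, while $\HH_{2i-1}\cong\Z[U]/(U^2)$ is free of rank one in each of the weights $2i-1$ and $2i$. The map $\HH_0\to\Z[X]\times\Z[X]$ is an isomorphism in positive weights. It follows that $F_w\simeq S^{2\lceil w/2\rceil}$.

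Next, $B\otimes_{\Sph[X]}\Sph=\Sph\oplus S^0$ with $S^0$ in weight one. By \eqref{sqzero}, for $w\geq1$ we get
\[F_w/F_{w-1}\simeq\Sigma^{-1}\T_+\otimes_{C_w}S^V,\qquad V=\mathbb{R}[C_w]\oplus\mathbb{R}.\]
If $w$ is odd, then $V$ admits a complex structure, so $c_w=\xi_1\cdots\xi_{\val(w)}$. If $w$ is even, a generator of $C_w$ acts by $-1$ on $\pi_*(\THH(\OC)\otimes S^V)$. Since $p$ is odd, \eqref{wirth} then vanishes, so $c_w=1$. Hence $c_1\cdots c_r=Q_r$, and Proposition~\ref{bidiagonal} applies with $d(w)=\lceil w/2\rceil$.

Its first part gives the injectivity statement. It also shows that, for the cyclotomic spectrum $F(\OC)$, the group $\pi_{2k}(\TC(F(\OC))/p^m)$ injects into $\pi_{2k}(F(\OC)^{h\T}/p^m)$. The class $(\beta^k,0)$ lifts exactly when it vanishes in the former group, so the second part gives the criterion.
\end{proof}

\begin{proposition}\label{descent2}
Let $b=v_1^j\in\pi_{2k}(\Sph/p^m)$. Then $(b,0)\in K_{2k}(\Z\times\Z;\Z/p^m)$ lifts to $K_{2k}(\Lambda_{\Z};\Z/p^m)$ if and only if \eqref{starstar} holds.
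\end{proposition}

\begin{proof}
Necessity follows from Proposition~\ref{criterion2} by base change. Assume \eqref{starstar}, and let $R=\OC\widehat\otimes_{\Z_p}\OC$. We write $\mathcal{N}^{\geq i}(-)$ for the Nygaard filtration on Nygaard-completed prismatic cohomology modulo $p^m$, with any Breuil--Kisin twist.

\emph{Cohomological amplitude.} Let $S$ be a $p$-torsion-free quasisyntomic ring. By Lemma~\ref{regular} and descent, $\mathcal{N}^{\geq i}(S)$ and $\Z/p^m(i)(S)$ have no cohomology in negative degrees. In particular $H^0(-,k)$ is a sheaf on such rings.

Suppose in addition that $\Omega^1_S/p$ is a cyclic module, as holds for $\Z_p$, $\Lambda_{\Z_p}$ and $\Lambda_R$. Then $(\wedge^lL_{S/\Z_p}/p)[-l]$ lies in cohomological degrees $\leq1$ for every $l$. By \cite[Sec.~5.5]{BL}, each Nygaard graded piece is the fiber of a map between two complexes which are finitely filtered by the $p$-completions of the $\wedge^lL_{S/\Z_p}[-l]$. Hence $\mathcal{N}^{\geq i}(S)$ lies in degrees $[0,2]$, and $\Z/p^m(i)(S)$ lies in degrees $[0,3]$.

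\emph{Descent in syntomic cohomology.} The group $H^0(\Lambda_R,k)$ embeds in $H^0(\mathcal{N}^{\geq k}(\Lambda_R))$. By the amplitude bound and the motivic spectral sequence for $\TC^-$, the latter group is a quotient of $\TC^-_{2k}(\Lambda_R;\Z/p^m)$. For the qrsp ring $R\times R$, the corresponding quotient map is an isomorphism. Proposition~\ref{criterion2} therefore shows that $H^0(\Lambda_R,k)\to H^0(R\times R,k)$ is injective.

By the same proposition, $(b,0)$ lifts to a class in $H^0(\Lambda_{\OC},k)$. Its two pullbacks to $\Lambda_R$ agree, since both map to $(b,0)$. So it descends to a lift of $(b,0)$ in $H^0(\Lambda_{\Z_p},k)$.

\emph{Passage to $K$-theory.} The Adams operations of \cite[Sec.~9.4]{BMS2} give a natural action of $\Z_p^\times$ on the ring spectrum $\TC(S)$. It preserves the motivic filtration, and $\gamma\in\Z_p^\times$ acts by $\gamma^i$ in weight $i$. Taking invariants under the subgroup $\Gamma$ of order $p-1$ leaves only the weights divisible by $p-1$. It therefore keeps the weight $k$ and removes the weight $k+1$. Since the syntomic complexes lie in degrees $[0,3]$, we obtain
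\[\TC_{2k}(S;\Z/p^m)^\Gamma\cong H^0(S,k)\qquad\text{for }S=\Z_p\text{ and }S=\Lambda_{\Z_p}.\]
The class $b$ is invariant, as it comes from the sphere. Thus $(b,0)$ lifts to $\TC_{2k}(\Lambda_{\Z_p};\Z/p^m)$. For commutative finite $\Z_p$-algebras, $p$-adic $K$-theory agrees with $\TC$ in nonnegative degrees \cite{HMfinite}, so it lifts to $K_{2k}(\Lambda_{\Z_p};\Z/p^m)$.

Finally, $K(\Lambda_{\Z})$ is the pullback of $K(\Lambda_{\Z_p})$ and $K(\Lambda_{\Z}[1/p])$ over $K(\Lambda_{\Z_p}[1/p])$. So some class in $K_{2k}(\Lambda_{\Z};\Z/p^m)$ maps to $(b,0)$ over $\Lambda_{\Z}[1/p]=\Z[1/p]\times\Z[1/p]$. This suffices, because the localization sequence and Quillen's calculation of $K(\mathbb{F}_p)$ give
\begin{equation}\label{ZtoZ1p}
K_{2k}(\Z;\Z/p^m)\cong K_{2k}(\Z[1/p];\Z/p^m)
\end{equation}
for $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idem}]
By Propositions~\ref{numerics2} and~\ref{descent2}, it is enough to show that each of (1) and (2) is equivalent to the existence of a lift $\tilde b\in K_{2k}(\Lambda_{\Z};\Z/p^m)$ of $(b,0)$.

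Given $A$ and $e$ as in (1), there is a ring map $\Lambda_{\Z}\to M_r(A)$ with $U\mapsto p^ne$. It carries $\tilde b$ to a lift of $b\cdot[e]$. Conversely, (1) for $A=\Lambda_{\Z}$ and $e=U/p^n$ produces $\tilde b$, by \eqref{ZtoZ1p}.

Let $Y$ be as in (2). Let $L_1$ and $L_2$ denote $\Z$, regarded as a $\Lambda_{\Z}$-module through the two projections. Both have $\Z/p^n$ as a quotient, with the same module structure. The map $Y\to Y/p^n$ has a retraction in $\cC$. Restricting scalars along the second projection, we get a $\Lambda_{\Z}$-linear composite
\[L_1\otimes Y\to\Z/p^n\otimes Y\to L_2\otimes Y\]
whose underlying map is the identity of $Y$. So the two composite functors
\[\perf(\Lambda_{\Z})\rightrightarrows\perf(\Z)\xrightarrow{\ -\otimes Y\ }\cC\]
are equivalent. Evaluating them on $\tilde b$ gives $b\cdot[Y]=0$.

For the converse, apply the $\Z$-linear form of the main theorem of Land--Tamme \cite{LT} to the pullback square defining $\Lambda_{\Z}$. It gives an $E_1$-algebra $A'$ over $\Z$, with underlying spectrum $L_1\otimes_{\Lambda_{\Z}}L_2$, and a fiber sequence
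\[K(\Lambda_{\Z})\to K(\Z)\times K(\Z)\to K(A')\]
whose second map is the difference of the maps induced by the unit. Since $\pi_0A'=\Z/p^n$, condition (2) applies to $A'\in\perf(A')$. It says that $(b,0)$ maps to zero in $K_{2k}(A';\Z/p^m)$, so $(b,0)$ lifts.
\end{proof}

\begin{corollary}\label{groups}
Let $p$ be odd, and let $G$ be a finite group whose Sylow $p$-subgroups have order $p^n>1$. Put $j=(p^{2n}-1)/(2p-2)$. For $i\geq2$, multiplication by $v_1^j$ kills the kernel and the cokernel of
\[K_i(\Z_p[G];\Z/p)\to K_i(\Q_p[G];\Z/p).\]
\end{corollary}

\begin{proof}
Let $\mathcal{D}$ be the bounded derived $\infty$-category of finitely generated $\Z_p[G]$-modules, and let $\mathcal{E}$ be the idempotent completion of $\mathcal{D}/\perf(\Z_p[G])$. Then $\mathcal{E}$ is symmetric monoidal, and the endomorphism ring of its unit is $\widehat H^0(G,\Z_p)=\Z/p^n$. By Theorem~\ref{idem}(2), $v_1^j$ kills the unit of the ring spectrum $K(\mathcal{E})$. It therefore annihilates $K(\mathcal{E})$, which is the cofiber of $K(\Z_p[G])\to K(\mathcal{D})$. By d\'evissage, the fiber of $K(\mathcal{D})\to K(\Q_p[G])$ is a finite sum of $K$-theory spectra of finite fields of characteristic $p$. Modulo $p$ it is thus concentrated in degree zero, and the claim follows.
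\end{proof}

\begin{remark}\label{limits}
Theorem~\ref{criterion} and Proposition~\ref{descent2} give necessary and sufficient conditions for all values of the parameters. We have evaluated them in closed form in every case of Theorem~\ref{main}, but otherwise only in the ranges stated in Propositions~\ref{numerics} and~\ref{numerics2}. Outside those ranges Lemma~\ref{gauss}(2) need not apply, and we claim only the upper bounds. We have not treated Theorem~\ref{idem} at $p=2$.
\end{remark}

\end{document}
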